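# The category of logarithmic modules of the level zero Heisenberg–Virasoro algebra and of W(2,2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović and Radobolja constructed families of logarithmic modules for the twisted Heisenberg–Virasoro algebra $\mathcal H$ at level zero. They expected these to be related to projective covers in a suitable category. We determine the whole category of logarithmic modules: at the reducible weights it is a category of modules over the four-dimensional oscillator Lie algebra. We compute all Ext groups between simple modules and prove a precise form of their expectation. The same method reduces $W(2,2)$ to the Takiff algebra $\mathfrak{sl}_2\otimes\mathbb C[\varepsilon]/(\varepsilon^2)$.

## 1. Introduction

### 1.1 Setting

Let $\mathfrak g$ be $\mathcal H$ or $\mathcal W=W(2,2)$. It is spanned by Virasoro generators $L_n$ of central charge $c_L$, central elements, and mutually commuting elements $I_n$, respectively $W_n$, with

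$$[L_n,I_m]=-mI_{n+m}-\delta_{n+m,0}(n^2+n)c_{LI},\qquad [L_n,W_m]=(n-m)W_{n+m}+\delta_{n+m,0}\tfrac{n^3-n}{12}c_W .$$

The central elements act by fixed scalars, with $c_L$ arbitrary and $c_{LI},c_W\ne0$. Fix $q\in\mathbb C$ and put

$$A_n=I_n/c_{LI}-\delta_{n,0}(1+q)\quad\text{for }\mathcal H,\qquad A_n=12W_n/c_W-\delta_{n,0}(1-q^2)/2\quad\text{for }\mathcal W.$$

Then

$$[L_n,A_m]=\alpha(n,m)A_{n+m}+\delta_{n+m,0}\,\phi(n),\tag{1}$$

where $\alpha=-m$, $\phi=n(q-n)$ for $\mathcal H$, and $\alpha=n-m$, $\phi=n(n^2-q^2)$ for $\mathcal W$. We use two categories.

* $\mathcal R_q$ consists of the smooth modules on which every $A_n$ with $n\ge0$ is locally nilpotent. *Smooth* means that each vector is killed by $L_n$ and $A_n$ for $n\gg0$.
* $\mathcal O_q\subset\mathcal R_q$ consists of the unions of grading-restricted generalized modules on which $A_0$ is locally nilpotent. *Grading-restricted generalized* means a direct sum of finite-dimensional generalized $L_0$-eigenspaces, with eigenvalues bounded below in each coset of $\mathbb Z$.

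Jordan blocks of any size are allowed. Every grading-restricted generalized module is a direct sum of objects of the categories $\mathcal O_q$. Write $V(h)$ and $L(h)$ for the Verma and simple modules whose highest weight vector satisfies $L_0v=hv$, $A_0v=0$. Throughout, $p$ is a positive integer.

### 1.2 Previous results

At non-zero level, a Heisenberg factor splits off from highest weight $\mathcal H$-modules by the Sugawara construction [ACKP]; see [TYZ] for simple smooth modules. This construction fails at level zero.

At level zero, Billig [B] determined the Verma and simple modules. The module $V(h)$ is reducible exactly when $q\in\mathbb Z\setminus\{0\}$. Building on [AR1], Adamović and Radobolja [AR] constructed non-split self-extensions of self-dual simple modules ($q=0$), and logarithmic modules $\widetilde{\Pi(\pm p,r)}$. They stated the belief that these "are related with projective covers of irreducible modules in a suitable category". I know of no later classification of such modules or computation of their Ext groups.

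For $\mathcal W$, Verma modules and simple characters were determined in [R, JLPZ]. Adamović, Peng, Radobolja and Yang [APRY] study the tensor category of $C_1$-cofinite modules. They describe it as the category $\mathcal K_1$ of Theorem E below, and identify its *semisimple part* with $\operatorname{Rep}\mathfrak{sl}_2$.

### 1.3 New results

Let $\Sigma=\{n\in\mathbb Z:\phi(n)=0\}$. **The indices $a,b$ always lie in $\Sigma$. When they index $x$, $\partial$ or $D$, the letters $i,j$ lie in $\mathbb Z\setminus\Sigma$.**

Let $\mathfrak s$ be the Lie algebra with basis $K_a,Y_{-a}$ and brackets

$$[K_a,K_b]=(a-b)K_{a+b},\qquad [K_a,Y_m]=\alpha(a,m)Y_{a+m},\qquad [Y_m,Y_{m'}]=0 .$$

Whenever an index is out of range, its coefficient vanishes. There are three cases.

* If $q\notin\mathbb Z\setminus\{0\}$, then $\Sigma=\{0\}$ and $\mathfrak s$ is abelian of dimension 2.
* For $\mathcal H$ with $q=\pm p$, we have $\Sigma=\{0,q\}$, and $\mathfrak s$ is the oscillator algebra.
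* For $\mathcal W$ with $q=\pm p$, we have $\Sigma=\{0,\pm p\}$, and $\mathfrak s$ is the Takiff algebra of $\mathfrak{sl}_2$.

In the last case put
$$h_*=\frac{(1-p^2)c_L}{24}+\frac{(p-1)(13p+1)}{12}.$$
In the other cases put $h_*=0$.

Let $\mathfrak h$ be the Heisenberg algebra with generators $x_i,\partial_i$ and $[\partial_i,x_j]=\delta_{ij}$. Its Fock module and degree operator are

$$\mathcal F=\mathbb C[x_i\ (i>0),\ \partial_i\ (i<0)],\qquad \Delta=\sum_{i>0}i\,x_i\partial_i+\sum_{i<0}i\,\partial_ix_i .$$

**Theorem A (splitting).** *The category $\mathcal R_q$ is isomorphic to the category of $(\mathfrak h\oplus\mathfrak s)$-modules in which*

* *each vector is killed by $\partial_i$ and $x_{-i}$ for $i\gg0$, and*
* *the $x_i$ with $i<0$ and the $Y_m$ with $m\ge0$ are locally nilpotent.*

*The isomorphism is the identity on underlying vector spaces and linear maps, and*
$$L_0=\Delta+K_0+h_*+\zeta .\tag{2}$$
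*For $\mathcal H$ we have $\zeta=0$ and $A_0=Y_0$. For $\mathcal W$, the operator $\zeta$ commutes with $\mathfrak g$ and is locally nilpotent on $\mathcal O_q$.*

Let $\mathcal O(\mathfrak s)$ be the category of $\mathfrak s$-modules on which $K_0$ is locally finite, and $Y_0$ and the generators of positive index are locally nilpotent.

**Theorem B.** *The functor $N\mapsto\mathcal F\otimes N$ is an equivalence $\mathcal O(\mathfrak s)\to\mathcal O_q$. It sends the Verma module with $K_0v=(h-h_*)v$, $Y_0v=0$ to $V(h)$.*

Let $\Lambda$ be the algebra generated by $\mathsf a,\mathsf b$ and central elements $t,\nu$, with $[\mathsf a,\mathsf b]=t$. Give $\mathsf a,\mathsf b,t,\nu$ the degrees $-1,1,0,0$.

**Theorem C.** *Let $\mathfrak g=\mathcal H$ and $q=\pm p$.*

1. *The blocks of $\mathcal O_q$ are indexed by the cosets $h+p\mathbb Z$. Each is equivalent to the category of $\mathbb Z$-graded $\Lambda$-modules on which $\mathsf a,t,\nu$ are locally nilpotent. Here $\nu$ is the nilpotent part of $L_0$, $t=\mp A_0$, and $L(h+np)$ is the trivial module in degree $n$.*
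2. *We have*
$$\sum_{k,n}\dim\operatorname{Ext}^k_{\mathcal O_q}\big(L(h),L(h+np)\big)s^kw^n=(1+s)\big(1+(w+w^{-1})(s+s^2)+s^3\big).$$
*In the subcategory where $I_0$ is a scalar, the sum is $(1+s)(1+sw)(1+sw^{-1})$. In particular each $L(h)$ has exactly one non-split self-extension up to isomorphism, and it is logarithmic.*
3. *Fix $k,l\ge1$. In the subcategory of modules in degrees $\ge0$ with $\nu^k=t^l=0$, the projective cover of $L(h+mp)$, $m\ge 0$, is $\Lambda/(\Lambda\mathsf a^{m+1}+\Lambda\nu^k+\Lambda t^l)$, generated in degree $m$.*

On $\mathcal H$-modules in $\mathcal R_q$ with $A_0=0$, where $q=\pm p$, the operator
$$\Omega=-q^{-1}Y_{-q}K_q$$
commutes with $\mathcal H$. It is a canonical Casimir operator (Remark 6.1). Let $\mathcal A\subset\mathcal O_q$ consist of the modules on which $I_0$ is a scalar and $L_0-\Omega$ is diagonalizable. Let $\mathcal A^{\ge h}$ consist of those whose $L_0$-spectrum lies in $h+\mathbb Z_{\ge0}$.

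The next theorem confirms the expectation of [AR]. Their notation is recalled in Section 6.

**Theorem D.** *Let $r\in\mathbb C$ and $m\ge0$.*

1. *Let $q=-p$ and $h=h_{p,r}$. Then $\widetilde{\Pi(p,r)}$ is the injective hull of $V(h)$ in $\mathcal A$. Its submodule generated by $d(-p)^mv_{p,r}$ is the projective cover of $L(h+mp)$ in $\mathcal A^{\ge h}$.*
2. *Let $q=p$ and $h=h_{-p,r}$. The subquotient $\widetilde\Pi_{\ge0}/\widetilde\Pi_{\ge m+1}$ of $\widetilde{\Pi(-p,r)}$ is the projective cover of $L(h)$ in $\mathcal A^{\ge h-mp}$.*

*This gives the projective covers of all simple objects in all the categories $\mathcal A^{\ge h}$. The lower bound is necessary: no simple module has a projective cover in $\mathcal A$ or in $\mathcal O_q$.*

**Theorem E.** *Let $\mathfrak g=\mathcal W$, $q=p$, and $L[r]=L(h_*+(1-r)p/2)$. Let $\mathcal K_p\subset\mathcal O_q$ consist of the finite length modules with composition factors among the $L[r]$, $r\in\mathbb Z_{>0}$. Then $\mathcal K_p$ is equivalent to the category of finite-dimensional modules over $\mathfrak{sl}_2\otimes\mathbb C[\varepsilon]/(\varepsilon^2)$. The space $\operatorname{Ext}^1(L[r],L[s])$ is one-dimensional if $|r-s|=2$ or $r=s\ge2$, and is zero otherwise.*

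These are equivalences of abelian categories. No compatibility with fusion products is claimed.

Theorem A is an infinite-dimensional quantum analogue of Weinstein's splitting theorem. The Euler-like element in its proof is borrowed from the proof of Bursztyn, Lima and Meinrenken [BLM]. For finite-dimensional Takiff algebras, Chaffe [C] obtained a reduction to centralizers by a different method, parabolic induction. Category $\mathcal O$ for Takiff $\mathfrak{sl}_2$ is studied in [MS].

## 2. Completed first-order operators

Call a Lie algebra *admissible* if it has a basis $L_n,A_n$ $(n\in\mathbb Z)$, $1$, where $1$ is central, the $A_n$ commute,
$$[L_n,L_m]\in\mathbb CL_{n+m}+\delta_{n+m,0}\mathbb C1,$$
and (1) holds for some $\alpha,\phi$ with $\phi(0)=0$. Let $U=\bigoplus U_d$ be its enveloping algebra, with $1$ identified with the unit and $\deg L_n=\deg A_n=n$. Define $\mathcal R$ as $\mathcal R_q$ was defined above.

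Put $S=\mathbb C[A_n:n\in\mathbb Z]$. Give $A_n$ the *height* $\max(n+1,0)$, and let $S^{[k]}$ be the ideal spanned by monomials of total height $\ge k$. A module lies in $\mathcal R$ exactly when each vector is killed, for some $k$, by $S^{[k]}$ and by all $L_n$ with $n\ge k$. In any module such vectors form a submodule, because $\operatorname{ad}L_n$ lowers height by at most $|n|+1$.

A *normal monomial* is an element $f$, $L_nf$ with $n<0$, or $fL_n$ with $n\ge0$, where $f$ is a monomial in $S$.

**Lemma 2.1.**

(a) *Given $v\in M\in\mathcal R$ and $d\in\mathbb Z$, all but finitely many normal monomials of degree $\ge d$ kill $v$.*

(b) *There are vectors $v_k\in M_k\in\mathcal R$ such that the normal monomials not killing $v_k$ send it to linearly independent vectors. No normal monomial kills all $v_k$.*

*Proof.* (a) Choose $k\geq 1$ with $L_nv=0$ for $n\ge k$. Choose $k'$ such that $S^{[k']}$ kills $v,L_0v,\dots,L_{k-1}v$. In a surviving monomial, $f$ has height $<k'$ and degree $>d-k$. There are finitely many such $f$, and for each of them $d-\deg f\le n<k$.

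(b) Put $\mathfrak l_{\ge k}=\operatorname{span}\{L_n:n\ge k\}$. For $n\ge0$, the derivation $\operatorname{ad}L_n$ preserves $S^{[k]}$; this uses $\phi(0)=0$. Hence
$$S/S^{[k]}\otimes U(\mathfrak l_{\ge0}/\mathfrak l_{\ge k})$$
is a module for the subalgebra spanned by $1$, the $A_n$ and $\mathfrak l_{\ge0}$. Here $A_n$ acts by multiplication, and $L_n$ acts by $\operatorname{ad}L_n\otimes1+1\otimes L_n$. Induce this module to the whole algebra and take the generator $v_k=1\otimes1$. The assertions follow from the PBW theorem. ∎

Let $\mathcal E$ be the algebra of natural endomorphisms of the forgetful functor from $\mathcal R$ to vector spaces. Say that $X_\lambda\to X$ if, for each vector $v$, eventually $X_\lambda v=Xv$. Multiplication is continuous.

Let $\mathcal S_d$ be the space of all formal sums of degree $d$ monomials in the $A_n$. Let $\mathcal L_d$ be the space of all formal sums

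$$X=f+\sum_{n<0}L_nf_n+\sum_{n\ge0}f_nL_n,\qquad f\in\mathcal S_d,\ f_n\in\mathcal S_{d-n}.$$

By Lemma 2.1, $\mathcal L_d$ embeds in $\mathcal E$, and convergence in $\mathcal L_d$ means that each coefficient is eventually constant. Thus $\mathcal L_d$ is the closure of $(S+\sum_nSL_n)\cap U_d$. By continuity, $\mathcal S=\bigoplus\mathcal S_d$ is a commutative algebra, and $\mathcal L=\bigoplus\mathcal L_d$ is a Lie algebra and an $\mathcal S$-bimodule.

The *symbol* of $X$ is $\sigma(X)=(f_n)_n$. For $g\in\mathcal S$,

$$\sigma(gX)=\sigma(Xg)=g\sigma(X),\qquad [X,g]=\sum_nf_n[L_n,g].$$

Each vector is killed by $\mathcal L_d$ for $d\gg0$. So for arbitrary $g_n\in\mathcal S_{d-n}$ and $X_n\in\mathcal L_n$, the series
$$\sum_n{:}g_nX_n{:}\;=\sum_{n<0}X_ng_n+\sum_{n\ge0}g_nX_n$$
converges in $\mathcal L_d$.

Let $\mathfrak n^k\subset\mathcal S$ consist of the series whose monomials all have at least $k$ factors, and put $\mathfrak n=\mathfrak n^1$. Each $\mathcal S_d$ is complete for this filtration. We will use the following fact several times.

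> **(P)** A filtered map of complete separated filtered spaces is bijective if its associated graded map is bijective.

**Lemma 2.2.** *Let $\mathfrak g,\mathfrak g'$ be admissible. Let $\iota:\mathfrak g'\to\mathcal L(\mathfrak g)$ be a degree-preserving Lie homomorphism with*
$$\iota(1)=1,\qquad \iota(A'_n)\in A_n+\mathfrak n^2,\qquad \sigma(\iota L'_n)\equiv\sigma(L_n)\pmod{\mathfrak n}.$$
*Then pullback $\iota^*:\mathcal R\to\mathcal R'$ is an isomorphism of categories. It identifies $\mathcal L'_d$ with $\mathcal L_d$, and $\mathfrak n'$ with $\mathfrak n$.*

*Proof.* The pullback of $M\in\mathcal R$ is smooth by Lemma 2.1(a). For $n\ge0$, every monomial of $\iota(A'_n)$ has positive height, so $\iota(A_n')$ is locally nilpotent. Thus $\iota^*$ is defined. It induces a continuous algebra homomorphism $\Phi:\mathcal E'\to\mathcal E$ extending $\iota$, which maps $\mathcal S'_d$ to $\mathcal S_d$ and $\mathcal L'_d$ to $\mathcal L_d$. So far, of the two congruences, we have used only $\iota(A'_n)\in\mathfrak n$.

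Identify primed and unprimed monomials. On $\mathcal S'_d$, the map $\Phi$ is the identity on the $\mathfrak n$-adic associated graded. The same holds on symbols, since $\sigma(\Phi X)=\sum_n\Phi(f_n)\sigma(\iota L'_n)$. By (P), $\Phi:\mathcal L'\to\mathcal L$ is bijective and $\Phi(\mathfrak n')=\mathfrak n$.

The first paragraph therefore applies to $\jmath=\Phi^{-1}|_{\mathfrak g}$. It gives a functor $\jmath^*$ and a homomorphism $\Psi:\mathcal E\to\mathcal E'$. The continuous homomorphism $\Phi\Psi$ fixes $\mathfrak g$, hence fixes $\mathcal L$. So $\Psi=\Phi^{-1}$ on $\mathcal L$, and $\Psi\Phi$ fixes $\mathfrak g'$. This says that $\iota^*$ and $\jmath^*$ are mutually inverse. ∎

Call a vector *primitive* if it is killed by $A_0$ and by all $L_n,A_n$ with $n>0$. Equivalently, it is killed by $\mathfrak n_0$ and by all $\mathcal L_d$ with $d>0$. Call a module *bounded* if each vector is killed by $U_d$ for $d\gg0$.

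Both notions are preserved in Lemma 2.2. For boundedness, this holds because $U_d$ and $U'_d$ each lie in the closure of the other. By the PBW theorem, $\mathcal O_q$ consists of the bounded modules in $\mathcal R_q$ on which $L_0$ is locally finite.

## 3. Proof of Theorem A

We construct $\mathfrak h\oplus\mathfrak s$ inside $\mathcal L$. In this section $i,j$ always range over $\mathbb Z\setminus\Sigma$. Put $x_i=A_{-i}/\phi(i)$. By (1),
$$[L_n,x_j]\in\delta_{nj}+\mathbb CA_{n-j}.$$

### Step 1. The centralizer of the $x_i$

By (P), the map
$$\theta:\prod_i\mathcal S_{d-i}\to\prod_j\mathcal S_{d-j},\qquad (f_i)_i\mapsto\Big(\sum_if_i[L_i,x_j]\Big)_j$$
is bijective. Inverting it gives $D_i\in\mathcal L_i$ with
$$[D_i,x_j]=\delta_{ij},\qquad\sigma(D_i)\equiv\sigma(L_i)\pmod{\mathfrak n}.$$
It also gives elements
$$B_a=L_a+\sum_i{:}f_{ai}L_i{:}\ \in\mathcal L_a,\qquad f_{ai}\equiv-[L_a,x_i]\pmod{\mathfrak n^2},\tag{3}$$
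which commute with all $x_j$. Since $\phi$ vanishes on $\Sigma$ and $f_{ai}\in\mathfrak n$,
$$[B_a,\mathfrak n^k]\subset\mathfrak n^k,\qquad [B_a,A_{-b}]\equiv[L_a,A_{-b}]\pmod{\mathfrak n^2}.\tag{4}$$

Let $\mathcal Z\subset\mathcal L$ be the centralizer of all the $x_j$. If $X\in\mathcal Z$ has symbol $(f_n)$, then the symbol of $X-\sum_af_aB_a$ lies in $\ker\theta=0$. Hence
$$\mathcal Z=\mathcal S\oplus\bigoplus_a\mathcal SB_a .$$

Let $J^k\subset\mathcal S$ consist of the series whose monomials all contain at least $k$ factors of the form $x_i$. Put $J=J^1$ and $\mathcal Z^k=J^k\oplus\bigoplus_aJ^kB_a$. In each degree, $\mathcal Z^k$ is the closed span of the products $x_{i_1}\cdots x_{i_k}z$ with $z\in\mathcal Z$. It is therefore an ideal of $\mathcal Z$. Each $\mathcal Z_d$ is complete and separated for this filtration.

### Step 2. The Heisenberg algebra

Put $E=\sum_i{:}x_iD_i{:}\in\mathcal L_0$, so that $[E,x_j]=x_j$. For $z\in\mathcal Z$, the Jacobi identity gives $[D_i,z]\in\mathcal Z$. Hence
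$$[E,z]=\sum_ix_i[D_i,z]\in\mathcal Z^1 .$$
By the Leibniz rule and continuity, $\operatorname{ad}E$ acts on $\mathcal Z^k/\mathcal Z^{k+1}$ as the scalar $k$. By (P):

* $\operatorname{ad}E+1$ and $\operatorname{ad}E+2$ are bijective on $\mathcal Z$;
* $\operatorname{ad}E$ is bijective on $\mathcal Z^1$ and on $J$.

Let $\mathcal T=\ker(\operatorname{ad}E|_{\mathcal Z})$. The second statement shows that projection gives a Lie algebra isomorphism
$$\mathcal T\cong\bar{\mathcal Z}:=\mathcal Z/\mathcal Z^1,\qquad\text{restricting to}\quad\mathcal T\cap\mathcal S\cong\mathcal S/J.\tag{5}$$

We also have $[D_i,D_j]\in\mathcal Z$. Thus $[E,D_j]=-D_j+z_j$, where $z_j=\sum_ix_i[D_i,D_j]\in\mathcal Z^1$. Define
$$\partial_j=D_j-(\operatorname{ad}E+1)^{-1}z_j .$$
Then $[E,\partial_j]=-\partial_j$, $[\partial_i,x_j]=\delta_{ij}$, and $\sigma(\partial_j)\equiv\sigma(L_j)\pmod{\mathfrak n}$.

The elements $[\partial_i,\partial_j]$ and $[\partial_i,T]$, for $T\in\mathcal T$, lie in $\mathcal Z$. They are killed by $\operatorname{ad}E+2$ and $\operatorname{ad}E+1$ respectively, so they vanish. Thus the $x_i,\partial_i$ satisfy the relations of $\mathfrak h$ and commute with $\mathcal T$.

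Put $H=L_0-\Delta$. Since $\operatorname{ad}L_0=-d$ on $\mathcal L_d$, the element $H$ commutes with all $x_i,\partial_i$. Both $L_0$ and $\Delta$ commute with $E$. Therefore
$$H\in\mathcal T,\qquad\operatorname{ad}H=-d\ \text{ on }\mathcal T_d,\qquad\sigma(H)\equiv\sigma(L_0)\pmod J.\tag{6}$$

### Step 3. The algebra $\mathfrak s$

We construct homogeneous elements $K_a,Y_{-a}$ of $\bar{\mathcal Z}$ and lift them to $\mathcal T$ by (5). The algebra $\mathcal S/J$ consists of series in the finitely many variables $A_{-a}$.

*Case $\Sigma=\{0\}$.* Take $K_0=H$ and $Y_0=A_0$. They commute by (6).

*Case $\mathcal H$, $\Sigma=\{0,q\}$.* The degree zero part of $\mathcal S/J$ is $\mathbb C[[A_0]]$, and it is central. By (4), $[B_q,A_{-q}]=qA_0\,u(A_0)$ in $\bar{\mathcal Z}$, with $u(0)=1$. Take
$$K_0=H,\qquad K_q=B_q,\qquad Y_0=A_0,\qquad Y_{-q}=u(A_0)^{-1}A_{-q}.$$
By (6), these satisfy the relations of $\mathfrak s$.

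For $\mathcal H$ the element $A_0$ is central, so in both of these cases it is its own lift.

*Case $\mathcal W$, $\Sigma=\{0,\pm p\}$.* Put $\mathcal N^k=\mathfrak n^k\oplus\bigoplus_a\mathfrak n^kB_a$. Then $\mathcal Z^1\subset\mathcal N^1$, and (4) gives $[\mathcal N^k,\mathcal N^l]\subset\mathcal N^{k+l}$. Moreover,
$$\mathcal N^1_0\text{ kills every primitive vector }v.\tag{7}$$
Indeed, $\mathfrak n_0v=0$ and $B_pv=0$. For $a\le0$ and $f\in\mathfrak n_{-a}$, we have $fB_av=B_afv-[B_a,f]v=0$.

The quotient $\mathcal Z/\mathcal N^1$ has basis $1,H,B_{\pm p}$. We claim that
$$[B_p,B_{-p}]\equiv2p(H-h_*)\pmod{\mathcal N^1}.\tag{8}$$
Let $v$ be the highest weight vector of $V(h)$. For $u$ of degree zero, write $uv=\langle u\rangle v$. Since $\langle H\rangle=h$, by (7) it suffices to prove $\langle B_pB_{-p}\rangle=2p(h-h_*)$ for all $h$.

Assign *order* $1$ to each $A_n$, order $-1$ to each $L_i$, and order $0$ to each $L_a$ and to $1$. Every term in the bracket of two generators has order at least the sum of their orders. PBW reordering therefore turns a word $u$ of positive order into monomials that each contain some $A_n$. Hence $\langle u\rangle=0$ for such a word.

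By (3), all terms of $B_a$ have order $\ge0$. Up to terms of positive order,
$$B_a=L_a-T_a,\qquad T_a=\sum_i{:}[L_a,x_i]L_i{:}\,.$$
The vector $T_{-p}v$ is a combination of the vectors $L_jx_{p+j}v$ with $-p<j<0$. The commutator $[L_j,x_{p+j}]$ has order $1$, and $B_px_{p+j}L_jv=x_{p+j}B_pL_jv=0$. So $\langle B_pT_{-p}\rangle=0$, and
$$\langle B_pB_{-p}\rangle=\langle L_pL_{-p}\rangle-\sum_{0<i<p}\frac{p+i}{\phi(i)}\langle A_{p-i}L_iL_{-p}\rangle .$$
Here $\langle A_{p-i}L_iL_{-p}\rangle=-(p+i)\phi(i-p)$. The sum therefore equals
$$\sum_{0<i<p}(p+i)(2p-i)=\frac{p(p-1)(13p+1)}6 .$$
Since $\langle L_pL_{-p}\rangle=2ph+(p^3-p)c_L/12$, this proves (8).

Let $\mathfrak k\cong\mathfrak{sl}_2$ be the span of the $K_a$ in $\mathfrak s$, and let bars denote images in $\bar{\mathcal Z}$. By (6) and (8), the assignment $K_{\pm p}\mapsto B_{\pm p}$, $K_0\mapsto H-h_*$ is a graded homomorphism $\mathfrak k\to\bar{\mathcal Z}/\bar{\mathcal N}^1$.

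Such a homomorphism lifts from $\bar{\mathcal Z}/\bar{\mathcal N}^k$ to $\bar{\mathcal Z}/\bar{\mathcal N}^{k+1}$. Indeed, the obstruction is a degree zero 2-cocycle with values in the finite-dimensional module $\bar{\mathcal N}^k/\bar{\mathcal N}^{k+1}$. By Whitehead's lemma it is the coboundary of a cochain, which we may replace by its degree zero part. By completeness we obtain $K_a\in\bar{\mathcal Z}_a$ satisfying the relations of $\mathfrak k$.

By complete reducibility, each surjection $\bar{\mathfrak n}/\bar{\mathfrak n}^{k+1}\to\bar{\mathfrak n}/\bar{\mathfrak n}^k$ has a graded $\mathfrak k$-equivariant section. Hence so does $\bar{\mathfrak n}\to\bar{\mathfrak n}/\bar{\mathfrak n}^2$. Let $Y_{-a}$ be the image of $A_{-a}$ under this section. By (4), all relations of $\mathfrak s$ hold.

### Step 4. Conclusion

The algebra $\mathfrak g'=\mathfrak h\oplus\mathfrak s$ is admissible with respect to the basis
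$$L'_i=\partial_i,\qquad A'_{-i}=\phi(i)x_i,\qquad L'_a=K_a,\qquad A'_{-a}=Y_{-a}.$$
Steps 2 and 3 give a homomorphism $\iota:\mathfrak g'\to\mathcal L$ satisfying the hypotheses of Lemma 2.2. For the condition $Y_{-a}\in A_{-a}+\mathfrak n^2$, note that $J_{-a}\subset\mathfrak n^2$, since no $x_i$ has degree $-a$. Lemma 2.2 now gives the isomorphism of categories.

Formula (2) holds with $\zeta=H-h_*-K_0$. This is zero except in the Takiff case, where $\zeta\in\mathcal T\cap\mathcal N^1_0$. It commutes with $\mathfrak h$ by Step 2 and with $\mathfrak s$ by (6). So it is an endomorphism of every module in $\mathcal R_q$.

Every non-zero module in $\mathcal O_q$ contains a non-zero primitive vector, which $\zeta$ kills by (7). For $M\in\mathcal O_q$, the operator $\zeta$ is injective on $M/\bigcup_k\ker\zeta^k$. This quotient is therefore zero. ∎

## 4. Proofs of Theorems B and E

*Proof of Theorem B.* In a bounded module $M$, each vector is killed by all but finitely many monomials in the annihilation operators $\partial_i$ $(i>0)$ and $x_i$ $(i<0)$. Let $F(M)$ be their common kernel. The algebraic Stone–von Neumann theorem [K, §9.13] gives $M=\mathcal F\otimes F(M)$, with $\mathfrak s$ acting on the second factor.

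By the PBW theorem, $\mathcal F\otimes N$ is a bounded object of $\mathcal R'$ exactly when $Y_0$ and the generators of $\mathfrak s$ of positive index are locally nilpotent on $N$. The argument of Step 4 shows that $\zeta$ is locally nilpotent on every bounded module. So by (2), $L_0$ is locally finite exactly when $K_0$ is. This proves the equivalence.

Primitive vectors are the same for $\mathfrak g$ and $\mathfrak g'$, and on them $L_0=K_0+h_*$. Verma modules therefore correspond by their universal property. ∎

*Proof of Theorem E.* The ideal spanned by the $Y_m$ equals $[\mathfrak s,\operatorname{rad}\mathfrak s]$. It therefore acts nilpotently on finite-dimensional modules. These modules lie in $\mathcal O(\mathfrak s)$, and the simple ones are the simple $\mathfrak{sl}_2$-modules $V_r$ of dimension $r$.

The lowest $K_0$-eigenvalue on $V_r$ is $(1-r)p/2$, so $V_r$ corresponds to $L[r]$. This gives the equivalence. An extension of $V_r$ by $V_s$ splits over $\mathfrak{sl}_2$ and is determined by the action of the $Y_m$. Hence
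$$\operatorname{Ext}^1(V_r,V_s)=\operatorname{Hom}_{\mathfrak{sl}_2}(V_3\otimes V_r,V_s),$$
and the Clebsch–Gordan rule finishes the proof. ∎

**Remark 4.1.** For grading-restricted $M$, formula (2) gives
$$\operatorname{ch}M=u^{h_*}\operatorname{ch}F(M)\prod_{i\notin\Sigma}(1-u^{|i|})^{-1}.$$
This recovers the known simple characters of both algebras.

For $q\notin\mathbb Z\setminus\{0\}$, the indecomposable finite length $\mathcal H$-modules in $\mathcal O_q$ with scalar $I_0$ correspond to single Jordan blocks of $K_0$. At $q=0$ these include the self-extensions in [AR].

**Remark 4.2.** Take $p=1$. The non-split extension with submodule $L[1]$ and quotient $L[3]$ is a reducible $C_1$-cofinite highest weight module. This conflicts with the assertion in [APRY, §3] that such modules are irreducible, so we give an independent check.

In the realization of [BJMN] at $c_L=26$, we have $W=\beta$, and $L$ is a combination of $\beta\gamma'$, $\beta'\gamma$ and $\gamma'''$ with non-zero last coefficient. The vector $\gamma$ has highest weight $(-1,0)$, and $W_{-1}\gamma$ is the vacuum. So $\gamma$ generates a reducible module $M$. We have $W_{-1}^2\gamma=L_{-1}W_{-1}\gamma=0$, and the formula for $L$ gives $L_{-1}^3\gamma\in C_1(M)$. Hence $M$ is $C_1$-cofinite. None of our theorems relies on [APRY].

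## 5. Proof of Theorem C

(1) Put
$$(\mathsf a,\mathsf b)=(K_p,\,-Y_{-p}/p)\ \text{ if }q=p,\qquad(\mathsf a,\mathsf b)=(Y_p/p,\,K_{-p})\ \text{ if }q=-p.$$
Then $t=[\mathsf a,\mathsf b]=\mp A_0$, $[K_0,\mathsf a]=-p\mathsf a$ and $[K_0,\mathsf b]=p\mathsf b$.

A module $N\in\mathcal O(\mathfrak s)$ splits according to the cosets of $p\mathbb Z$ in the spectrum of $K_0$. For the coset of $h$, let $N_n$ be the generalized eigenspace for $h+np$. Define $\nu=K_0-h-np$ on $N_n$. The commutation relations with $K_0$ say precisely that $\mathsf a,\mathsf b$ have degrees $-1,1$ and commute with $\nu$.

Theorem B now gives the stated equivalence. By (2), $\nu$ is the nilpotent part of $L_0$. The Verma module is $\mathbb C[\mathsf b]$, whose graded simple quotient is trivial. Each coset gives a single block, by the computation of $\operatorname{Ext}^1$ in part (2).

(2) We have $\Lambda=U(\mathfrak u)$, where $\mathfrak u=\langle\mathsf a,\mathsf b,t,\nu\rangle$ is nilpotent. Let $\mathfrak m$ be the augmentation ideal and $G$ the unipotent group of $\mathfrak u$. Then $\mathbb C[G]=\bigcup_k(\Lambda/\mathfrak m^k)^*$. For finitely generated $N$,
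$$\operatorname{Hom}_\Lambda(N,\mathbb C[G])=\bigcup_k(N/\mathfrak m^kN)^*.$$

The ring $\Lambda$ is Noetherian, and $\mathfrak m$ is generated by the centralizing sequence $t,\nu,\mathsf a,\mathsf b$. So $\mathfrak m$ has the Artin–Rees property [MR, §4.2]: for $N'\subset N$ and each $k$, there is $l$ with $N'\cap\mathfrak m^lN\subset\mathfrak m^kN'$. The displayed functor is therefore exact, and $\mathbb C[G]$ is injective by Baer's criterion. It is also injective as a graded module, because we can take the degree zero component of an extended map.

The algebra $\mathfrak u$ acts locally nilpotently on $\mathbb C[G]$. Hence the de Rham complex $\mathbb C[G]\otimes\bigwedge^\bullet\mathfrak u^*$ is an injective resolution of the trivial module *inside our category*. Its $\mathfrak u$-invariants form the Chevalley–Eilenberg complex. So the Ext groups are the graded pieces of $H^\bullet(\mathfrak u,\mathbb C)$.

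The only non-zero differential on generators is $dt^*=-\mathsf a^*\mathsf b^*$. A basis of cohomology is therefore
$$\{1,\ \mathsf a^*,\ \mathsf b^*,\ \mathsf a^*t^*,\ \mathsf b^*t^*,\ \mathsf a^*\mathsf b^*t^*\}\cdot\{1,\nu^*\}.$$
This gives the first formula. The same argument for the abelian algebra $\mathfrak u/\mathbb Ct$ gives the second. The self-extension is $\mathbb C[\nu]/(\nu^2)$.

(3) Let $P$ be the stated quotient. It has a basis of monomials $\mathsf b^{e}\mathsf a^{f}\nu^{k'}t^{l'}$ with $f\le m$, $k'<k$, $l'<l$. So it lies in the subcategory.

For every $N$ in the subcategory, $\mathsf a^{m+1}N_m=0$. Hence $\operatorname{Hom}(P,N)=N_m$, and $P$ is projective. Taking $N$ simple shows that the cyclic module $P$ has a unique maximal graded submodule, with quotient $L(h+mp)$. ∎

Modules in two adjacent degrees with $\mathsf a=t=0$ and $\mathsf b:N_0\to N_1$ injective are nilpotent operators with an invariant subspace. Their classification is a wild problem [RS]. This is why the answer takes the form of an equivalence rather than a list of indecomposables.

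## 6. Proof of Theorem D

When $t=0$ we have $\Omega=\mathsf{ab}$, which is locally nilpotent on $\mathcal O_q$. So $\mathcal A$ is defined by $t=0$ and $\nu=\mathsf{ab}$. Each of its blocks is the category of graded $\mathbb C[\mathsf a,\mathsf b]$-modules with $\mathsf a$ locally nilpotent.

As in Theorem C(3), the projective cover of $L(h+mp)$ in $\mathcal A^{\ge h}$ is
$$P_m=\mathbb C[\mathsf a,\mathsf b]/(\mathsf a^{m+1}),\quad\text{generated in weight }h+mp.$$
A projective cover of $L(h)$ in $\mathcal A$ or $\mathcal O_q$ would be cyclic, so its weights would be bounded below. But it would surject onto $P_m$ generated in weight $h$, for every $m$. Hence it does not exist.

**The modules of [AR].** Let $c(n),d(n)$ be oscillators whose only non-zero brackets are $[c(n),d(-n)]=2n$. The module $\Pi=\Pi(-q,r)$ is the direct sum over $\ell\in\mathbb Z$ of the $\mathcal H$-modules
$$\Pi_\ell=\mathbb C[c(-n),d(-n):n>0]\,v_{-q,r-2\ell}.$$
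On them $A_0=0$ and $A_n=-c(n)$ for $n\ne0$. The operator $L_0$ is diagonal, with lowest weight $h-\ell q$ on $\Pi_\ell$, where
$$h=h_{-q,r}=(1-q^2)\frac{c_L-26}{24}+1+q-\frac{(1-r)q}2 .$$
As $r$ varies, $h$ takes every complex value.

Let $\tau:\Pi_\ell\to\Pi_{\ell+1}$ be the lattice shift, which commutes with all $c(n)$. The lattice vertex operator is
$$\sum_ne^c_nw^{-n-1}=\tau w^{-q-1}\exp\Big(\sum_{n\ne0}\frac{A_n}nw^{-n}\Big)=\tau w^{-q-1}\sum_kG_kw^{-k},\qquad G_k\in\mathcal S_k .$$
The logarithmic module $\widetilde\Pi=\widetilde{\Pi(-q,r)}$ is the same space, with the same $A_n$ and with
$$\widetilde L_n=L_n+e^c_n=L_n+\tau G_{n-q}.$$
The operator $Q=e^c_0$ commutes with both actions. The subspaces $\widetilde\Pi_{\ge k}=\bigoplus_{\ell\ge k}\Pi_\ell$ are submodules.

Both $\Pi$ and $\widetilde\Pi$ lie in $\mathcal R_q$. An element $X\in\mathcal L$ with symbol $(f_n)$ acts on $\widetilde\Pi$ by
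$$\widetilde X=X+\tau\sum_nf_nG_{n-q}.\tag{9}$$

**Computing the reduction.** For $M\in\mathcal R_q$, let $M^x$ be the common kernel of the $x_i$ with $i<0$, and put
$$\Gamma(M)=M^x\Big/\sum_{i>0}x_iM^x .$$
The algebra $\mathcal Z$ acts on $\Gamma(M)$, and $\mathcal Z^1$ acts by zero. For $M=\mathcal F\otimes N$ we have $\Gamma(M)=N$. So $\Gamma\cong F$ on $\mathcal O_q$.

Put $y=c(-p)$ if $q=p$, and $y=d(-p)$ if $q=-p$. Since $x_i$ is a non-zero multiple of $c(-i)$, as vector spaces
$$\Gamma(\Pi)=\Gamma(\widetilde\Pi)=\mathbb C[\tau^{\pm1},y].$$
On this space $-Y_{-q}/q$ acts as $c(-q)/q$. This is $y/p$ if $q=p$, and $-2\,\partial/\partial y$ if $q=-p$.

Consider first the undeformed action. Here $K_0$ acts on $\tau^\ell y^k$ by its weight $h-\ell q+kp$. The operator $K_q$ preserves $\ell$, commutes with $Y_{-q}$, and changes the degree in $y$ by $-q/p$. It follows that $K_q=0$:

* If $q=p$, then $K_q(\tau^\ell y^k)=y^kK_q(\tau^\ell)=0$.
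* If $q=-p$, then $K_q(\tau^\ell y^k)$ is a multiple of $\tau^\ell y^{k+1}$ killed by $(\partial/\partial y)^{k+1}$.

Now apply (9), working modulo $J$ and $A_0$. For $X=K_q$, the sum in (9) has degree zero and constant term $1$, so it reduces to $1$. For $X=K_0$, by (6) it reduces to $G_{-q}\equiv-A_{-q}/q$. Hence on $\Gamma(\widetilde\Pi)$,
$$K_q=\tau,\qquad(K_0-\Omega)\,\tau^\ell y^k=(h-\ell q+kp)\,\tau^\ell y^k.\tag{10}$$

**The case $q=p$.** The module $\widetilde\Pi_{\ge0}/\widetilde\Pi_{\ge m+1}$ is grading-restricted. By (10) it lies in $\mathcal A$ and corresponds to $\mathbb C[\tau,y]/(\tau^{m+1})$, with $\mathsf a=\tau$ and $\mathsf b=y/p$. This is $P_m$ generated in weight $h$, which proves part (2).

**The case $q=-p$.** Each $\widetilde\Pi_{\ge k}$ is grading-restricted, and $Q$ is the nilpotent part of $\widetilde L_0$. By (10), $\widetilde\Pi$ lies in $\mathcal A$ and corresponds to $N=\mathbb C[\tau^{\pm1},y]$, with $\mathsf b=\tau$ and $\mathsf a=-2\,\partial/\partial y$.

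Taking degree zero parts identifies graded $\mathbb C[\mathsf a,\mathsf b^{\pm1}]$-modules with $\mathbb C[\Omega]$-modules. On $N_0=\mathbb C[y/\tau]$, the operator $\Omega$ is $-2$ times differentiation. So $N_0$ is divisible, hence injective. Since localization is exact, $N$ is an injective graded $\mathbb C[\mathsf a,\mathsf b]$-module. Every non-zero submodule of $N$ meets $\mathbb C[\tau]=F(V(h))$ non-trivially. Thus $\widetilde\Pi$ is the injective hull of $V(h)$.

Finally, let $P=\widetilde\Pi_{\ge0}\cap\ker Q^{m+1}$. Since $Q$ corresponds to $\nu=\mathsf{ab}$,
$$F(P)=\operatorname{span}\{\tau^\ell y^k:\ell\ge0,\ k\le m\}\cong P_m,$$
with generator $y^m$. The vector $d(-p)^mv_{p,r}$ lies in $P$, because its weight $h+mp$ does not occur in $\Pi_{m+1}$. It lies in $P^x$, and its class in $\Gamma(P)$ is $y^m$. By Theorem B it generates $P$. This proves part (1). ∎

**Remark 6.1.** The operator $\Omega$, and hence $\mathcal A$, does not depend on the choices in Section 3. Suppose $X\in\mathcal L_0$ commutes with $\mathcal H$ on all modules with $A_0=0$. Expand $X$ in normal monomials of $\mathfrak h\oplus\mathfrak s$ and discard those containing $Y_0$. The remaining monomials are independent, as one sees on the modules $M_k/Y_0M_k$ of Lemma 2.1.

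Commuting with $\mathfrak h$ excludes every $x_i$ and $\partial_i$, leaving only $1,K_0,\Omega$. Commuting with $Y_{-q}$ excludes $K_0$. So on these modules $\Omega$ is the unique central first-order operator of degree zero that vanishes on highest weight modules and contains $A_{-q}L_q$ with coefficient $-1/q$.
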